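\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\homt}{\mathfrak{g}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\am}{a_{\max}}
\newcommand{\cur}[1]{[\![#1]\!]}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\title{Typical triangulated surfaces in a homotopy class have least area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a homotopy class of maps from a closed oriented surface to a closed
Riemannian manifold. Choose uniformly among all triangulated surfaces in
this class that have $n$ triangles and edges of length at most
$R/\sqrt n$. We prove that, outside an event of exponentially small
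probability, the chosen surface is within $O(n^{-1/2})$ of a surface of
almost least area. This holds for every genus, codimension and homotopy
class, and for every $R$ above the threshold at which such triangulated
surfaces appear. The result comes with a two-dimensional analogue of
Mogulskii's theorem, whose rate is a strictly increasing function of area
alone. In the same way, uniformly random triangulated discs solve
Plateau's problem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The search for a surface of least area in a given homotopy class is the
two-dimensional counterpart of the search for a shortest loop. It is
usually carried out by variational methods, which go back to the solution
of Plateau's problem by Douglas and Rad\'o (see \cite{struwe}) and were
adapted to closed surfaces by Schoen and Yau \cite{sy} and by Sacks and
Uhlenbeck \cite{sau}.

Arnold, Baryshnikov and Mileyko \cite{abm} showed that in dimension one
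the minimization can be left to chance. A uniformly random polygon with
many short edges, in a free homotopy class of a punctured plane, is
exponentially likely to be near the shortest loop. They proposed to
consider Riemannian targets next, and asked what happens for triangulated
surfaces. Their proof rests on Mogulskii's theorem, which has since been
extended to paths in manifolds \cite{krv}. That theorem uses the
independence of the steps of a path, and the edges of a surface have no
such independence.

In this paper we answer the question about surfaces, for an arbitrary
closed Riemannian target. We choose both the triangulation and the
positions of its vertices uniformly at random, subject only to a bound on
the edge lengths and to the homotopy class. Area does not enter this
definition. Nevertheless, once its wrinkles at the scale of the edges are
removed, a typical surface has almost the least area in its class. More
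generally, the exponential cost of following a given surface depends only
on the area of that surface, through one function that is determined by
the dimension of the target.

It is important that the triangulation is random. For random fields on a
fixed lattice the known rate functions are integrals of a convex function
of the gradient \cite{dgi, sheffield}, and they depend on the
parametrization. Sums over triangulations were introduced as a
discretization of string theory \cite{adf, david, kkm}, and with bounded
edge lengths they are a standard model of fluid membranes \cite{gk}. The
closest rigorous results concern surfaces spanning a large \emph{flat}
loop in Euclidean space. Subadditivity defines a string tension for such
loops \cite{dfj, adj}, and for Gaussian edge weights Ambj{\o}rn and
Durhuus \cite{ad} proved that it stays positive up to the critical point.
The picture of a minimal surface with thin outgrowths is common in this
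literature \cite{ambjorn}; see also \cite{odwyer} for a partly heuristic
lattice discussion. As far as we know, it has not been proved for
triangulated surfaces in any case where the minimal surface is curved.
Anisotropic minimal hypersurfaces are known to describe interfaces in
Ising and percolation models \cite{cp}, but there the codimension is one
and the topology is free.

Our proof has two main ingredients. The first is deterministic. Every
triangulated planar surface can be cut along few edges and reassembled
into discs that span flat squares, whose total area is almost the least
area spanned by the original boundary. We prove this by combining the
classical compactness argument for Plateau's problem with a blow-up in
the style of Fonseca and M\"uller \cite{fm}. The second ingredient is
that stretching always costs entropy, although the uniform measure has no
elastic energy. We find such an energy by summing over the vertices of
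degree two. We then separate a Gaussian factor from the resulting
monotone weight, an idea also used in \cite{sellke}, and apply the shift
argument of \cite{ad}.

Section \ref{sec:prelim} defines the model and the entropy function.
The main results are stated in Section \ref{sec:main}, and Plateau's
problem is treated in Section \ref{sec:plateau}. All proofs are collected
in Section \ref{sec:proofs}. Section \ref{sec:conclusion} lists what
remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Surfaces and area}
Let $M$ be a closed connected Riemannian manifold of dimension $m\geq2$,
isometrically embedded in a Euclidean space. Let $\Sigma$ be a closed
connected oriented surface of genus $g\geq0$. A \emph{surface in $M$} is
a continuous map to $M$ from a smooth or polyhedral oriented surface
homeomorphic to $\Sigma$. We use the Fr\'echet pseudometric
$$
\rho(u,v)=\inf_h\,\sup_p\, d\big(u(p),v(h(p))\big),
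$$
where $h$ runs over orientation preserving homeomorphisms between the
domains. The same formula defines $\rho$ for closed curves. A Lipschitz
surface $v$ has an area, $\Area(v)$, counted with multiplicity. It also
defines an integral current $\cur v$. We write $\F$ for the flat norm of
currents \cite{federer}.

Fix a free homotopy class of maps $\Sigma\to M$. Let $\homt(M)$ be the
set of surfaces that belong to this class after composition with some
orientation preserving homeomorphism, and put
$$
A^*=\inf\{\Area(v): v\in\homt(M)\text{ is Lipschitz}\}.
$$
We do not assume that the infimum is attained.

\subsection{Random triangulated surfaces}
A \emph{patch} is a finite set of oriented equilateral triangles of unit
side, some of whose sides are glued in pairs by orientation reversing
isometries. It is a compact oriented surface, and its unglued sides form
\emph{boundary cycles}. Loops and multiple edges are allowed. To
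\emph{cut} a patch along some edges is to undo these gluings and take the
connected components. A \emph{triangulation} is a connected patch without
boundary, with one marked side called the root, considered up to
isomorphism.

Fix $R>0$, let $n$ be a large even integer, and put $\e=R/\sqrt n$. A
\emph{configuration in $M$} is a triangulation $T$ of genus $g$ with $n$
triangles, together with a point of $M$ for each vertex, such that
adjacent vertices are at distance at most $\e$. We extend it affinely
over the triangles and apply the nearest point projection to $M$. This
gives a Lipschitz surface $u:T\to M$.

For a set $\mathcal A$ of configurations, $|\mathcal A|$ denotes the sum
over $T$ of the volumes of the sets of vertex positions that occur in
$\mathcal A$. Here each vertex carries the Riemannian volume divided by
$\e^m$. All $T$ have the same number of vertices, so this factor is only
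a normalization. Let $G_n$ be the set of configurations with
$u\in\homt(M)$, and let $\nu_n=|\cdot|/|G_n|$ be the uniform probability
measure on $G_n$. Upper bounds will hold for outer measure.

A triangle with sides at most $1$ has area at most $\am=\sqrt3/4$. Hence
$G_n$ is empty for large $n$ if $A^*>\am R^2$. From now on we assume that
$$
A^*<\am R^2 .
$$

\subsection{The entropy function}
A patch is \emph{planar} if it is connected, has genus zero and has
nonempty boundary. A \emph{planar configuration} is a planar patch with a
point of $\R^m$ for each vertex, such that all edges have length at most
$1$. We order its boundary cycles and mark a side on each. The positions
of the boundary vertices then form a list $\xi$ of closed walks, which we
identify with polygonal curves. Let $|\xi|$ be the total number of steps.
If there are $k$ triangles, we call $(\xi,k)$ the \emph{data} of the
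configuration.

Let $Z(\xi,k)$ be the total volume of the planar configurations with data
$(\xi,k)$. That is, we sum over the patches and integrate over their
interior vertices with respect to Lebesgue measure. Let $\Fill(\xi)$ be
the infimum of the areas of Lipschitz maps from a sphere with holes to
$\R^m$ whose boundary traces $\xi$. Both quantities are invariant under
isometries of $\R^m$, and $\Fill(\xi)\leq k$ whenever $Z(\xi,k)>0$.

For an integer $\ell\geq1$ let $\square_\ell$ be the walk with $8\ell$
steps of length $1/2$ around the square
$[-\ell/2,\ell/2]^2\subset\R^2\subset\R^m$. Let $\KK\subset\R^2$ be the
set of finite limit points of
$$
\Big(\frac{\ell^2}{k},\ \frac1k\log Z(\square_\ell,k)\Big)
\qquad\text{as }k\to\infty .
$$
Call $(\mu,\tau)\in\R^2$ \emph{admissible} if $\sigma\leq\mu-\tau a$ for
all $(a,\sigma)\in\KK$. The \emph{entropy function} is
$$
s(a)=\inf\{\mu-\tau a:(\mu,\tau)\text{ is admissible}\},\qquad a\geq0 .
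$$
It is concave and upper semicontinuous, and it depends only on $m$. We
write $\omega_j$ for the volume of the unit ball of $\R^j$.

\begin{prp}
\label{prp:entropy}
The function $s$ is finite and continuous on $[0,\am)$ and equals
$-\infty$ on $(\am,\infty)$. If $0\leq a<\am$ and $a'\geq a$, then
$$
s(a')\leq s(a)-\kappa(a'-a),\qquad\text{where}\quad
\kappa=\sqrt3\,\omega_{m-1}(3/4)^{(m-1)/2}e^{-2s(0)}>0 .
$$
\end{prp}

In particular $s\leq s(0)$, so pairs with $\tau\geq0$ suffice in the
definition of $s$.

\section{Typical surfaces in $\homt(M)$}
\label{sec:main}
The area of $u$ itself counts every wrinkle of the size of an edge, so we
first allow these to be smoothed out. Given $K>0$, a
\emph{$K$-tightening} of $u:T\to M$ is a Lipschitz map $v:T\to M$ with
$$
\sup_p d(u(p),v(p))\leq K\e,\qquad \F(\cur u-\cur v)\leq K\e .
$$
Let $A_K(u)$ be the infimum of the areas of the $K$-tightenings of $u$.
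For fixed $K$ and large $n$ they are all homotopic to $u$, so
$A_K\geq A^*$ on $G_n$. Our main result says that this bound is typically
almost attained.

\begin{thm}
\label{thm:main}
The set $G_n$ has positive volume for all large even $n$. For every
$\delta>0$ there is a $K$ such that
$$
\limsup_{n\to\infty}\frac1n\log\nu_n\big(A_K(u)\geq A^*+\delta\big)
\leq-\frac{\kappa\delta}{2R^2}.
$$
\end{thm}

To describe the limits of $u$, let $\MM$ be the set of flat limits of
$\cur{v_j}$, where $v_j\in\homt(M)$ and $\Area(v_j)\to A^*$. It is
nonempty and compact by the Federer--Fleming compactness theorem.

\begin{cor}
\label{cor:limit}
For every $\delta>0$ there is a $c>0$ such that, for large $n$, the
current $\cur u$ is within flat distance $\delta$ of $\MM$ with
probability at least $1-e^{-cn}$. Moreover:
\begin{enumerate}
\item If $g\geq1$, $\pi_2(M)=0$ and the class is injective on $\pi_1$,
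then every element of $\MM$ is the current of a branched minimal
immersion of least area in $\homt(M)$.
\item If $M$ is K\"ahler and the class contains a map that is holomorphic
for some complex structure on the oriented surface $\Sigma$, then every
element of $\MM$ is an effective holomorphic cycle.
\end{enumerate}
\end{cor}

Thus, when the minimizer is unique, the random surface converges to it.

Next comes the analogue of Mogulskii's theorem. For a set
$\Gamma\subset\homt(M)$ with interior $\Gamma^\circ$ put
$$
A^\circ(\Gamma)=\inf_{v\in\Gamma^\circ}\Area(v),\qquad
\bar A(\Gamma)=\lim_{\delta\downarrow0}\
\inf_{\rho(v,\Gamma)<\delta}\Area(v),
$$
where $v$ is Lipschitz. Define
$$
I(A)=s(A^*/R^2)-s(A/R^2).
$$
By Proposition \ref{prp:entropy}, $I(A)\geq\kappa(A-A^*)/R^2$ for
$A\geq A^*$.

\begin{thm}
\label{thm:ldp}
We have $\frac1n\log|G_n|\to s(A^*/R^2)$. For every Borel set
$\Gamma\subset\homt(M)$,
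$$
\limsup_{n\to\infty}\frac1n\log\nu_n(u\in\Gamma)\leq-I(\bar A(\Gamma)).
$$
If $A^\circ(\Gamma)<\am R^2$, then also
$$
\liminf_{n\to\infty}\frac1n\log\nu_n(u\in\Gamma)\geq-I(A^\circ(\Gamma)).
$$
\end{thm}

Surfaces of bounded area do not form a relatively compact set. This is
why the upper bound uses neighbourhoods of $\Gamma$ in place of its
closure, as in the extended large deviation principle of Borovkov and
Mogulskii \cite{bm}. Note also that the first assertion recovers the
least area of a homotopy class from the volume of $G_n$.

Both theorems follow from the next two estimates.

\begin{prp}
\label{prp:upper}
For every $A\geq0$,
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\log
\big|\{A_K(u)\geq A\}\big|\leq s(A/R^2).
$$
\end{prp}

\begin{prp}
\label{prp:lower}
Let $v\in\homt(M)$ be Lipschitz with $\Area(v)<\am R^2$. For every
$\delta_0>0$,
$$
\liminf_{n\to\infty}\frac1n\log
\big|\{\rho(u,v)<\delta_0\}\big|\geq s(\Area(v)/R^2).
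$$
\end{prp}

The lower bound is obtained by tiling $v$ with squares. The upper bound
is the harder one. It needs the following estimate, which says that no
boundary is cheaper to span than a flat square of the same filling area.

\begin{prp}
\label{prp:arealaw}
Let $(\mu,\tau)$ be admissible with $\tau\geq0$, and let $\delta>0$.
There is a $C$ such that for all data $(\xi,k)$,
$$
\log Z(\xi,k)\leq\mu k-\tau\,\Fill(\xi)+\delta(k+|\xi|^2)+C .
$$
\end{prp}

Its geometric content is the following lemma.

\begin{lem}
\label{lem:squares}
For every $\gamma>0$ there is an $r_0$ with the following property.
Consider a planar configuration with data $(\xi,k)$ and
$r:=k+|\xi|^2\geq r_0$. It can be cut along at most $r^{2/3}$ edges so
that some of the resulting patches, each used at most once, together with
at most $\gamma r$ new triangles in total, can be glued into $p\geq0$
disc configurations. The boundary walks of these discs are congruent to
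$\square_{\ell_1},\dots,\square_{\ell_p}$, and
$$
\sum_i\ell_i^2\geq\Fill(\xi)-\gamma r .
$$
\end{lem}

\section{Plateau's problem}
\label{sec:plateau}
The same method applies to discs with a prescribed boundary. Let $\zeta$
be a closed Lipschitz curve in $\R^m$ with $\Fill(\zeta)<\am$. Let
$\xi_n$ be closed walks with steps of length at most $1/2$. Suppose that
$|\xi_n|=O(\sqrt n)$, $|\xi_n|\equiv n\pmod 2$ and
$\rho(n^{-1/2}\xi_n,\zeta)\to0$.

\begin{thm}
\label{thm:plateau}
We have $\frac1n\log Z(\xi_n,n)\to s(\Fill(\zeta))$. The estimate of
Theorem \ref{thm:main} holds for a uniformly random disc configuration
with data $(\xi_n,n)$, scaled by $n^{-1/2}$. Here $R=1$,
$A^*=\Fill(\zeta)$, and tightenings are required to keep the boundary
fixed.
\end{thm}

\section{Proofs}
\label{sec:proofs}
Constants may depend on $m,g,M,R$ and on the pair $(\mu,\tau)$ in use.
Further dependence is indicated. We use three known results repeatedly.
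\begin{itemize}
\item There are at most $C_g^{\,j}$ rooted maps of genus $g$ with $j$
edges \cite{bc}.
\item Marginals of log-concave functions are log-concave \cite{prekopa}.
In particular, if $f(t,x)$ is log-concave and $f(-t,-x)=f(t,x)$, then
$\int f(t,x)\,dx$ is largest at $t=0$.
\item A graph with $N$ vertices that embeds in $\Sigma$ has a set of
$O(\sqrt N)$ vertices whose removal leaves components with at most $2N/3$
vertices \cite{ght}. By recursion, as in \cite{lt}, one can remove
$O(N/\sqrt r)$ vertices so that all components have at most $r$ vertices.
\end{itemize}

\subsection{Gluing and cutting}
The straight line homotopy shows that closed Lipschitz curves satisfy
\begin{equation}
\label{eq:fillcont}
|\Fill(\zeta)-\Fill(\zeta')|\leq\rho(\zeta,\zeta')
\big(\mathrm{length}(\zeta)+\mathrm{length}(\zeta')\big).
\end{equation}
Here is the discrete version.

\begin{lem}
\label{lem:annulus}
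Let two closed walks have $b$ and $b'$ steps, of length at most
$\lambda\in[\frac12,1]$, and Fr\'echet distance at most $w$. Then they
bound an annulus with at most $C(w+1)(b+b')$ triangles and edges of
length at most $\lambda$. The annulus can be parametrized by a cylinder
so that each vertical segment has an image of diameter $O(w+1)$. A closed
walk with $b$ steps bounds a disc configuration with at most $Cb^2$
triangles.
\end{lem}
\begin{proof}
Gluing a degenerate triangle to a step bisects it or repeats one of its
endpoints. With $O(b+b')$ such triangles we obtain two walks with the
same number $O(b+b')$ of steps, each of length at most $1/8$, whose
corresponding vertices are within $w+1$. Divide the straight line
homotopy between them into $\lceil8(w+1)\rceil$ layers, and split each
quadrilateral into two triangles. For the last claim take a constant
second walk, so that $w\leq b$, and close it with a cone.
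\end{proof}

Counting maps and integrating along a spanning tree gives
$Z(\square_\ell,k)\leq C^k$. Projection to $\R^2$ shows that
$Z(\square_\ell,k)=0$ unless $\ell^2\leq\am k$. By compactness, if
$(\mu,\tau)$ is admissible and $\eta>0$, then
\begin{equation}
\label{eq:flat}
Z(\square_\ell,k)\leq C_\eta\exp\big((\mu+\eta)k-\tau\ell^2\big)
\qquad\text{for all }\ell,k .
\end{equation}

\begin{lem}
\label{lem:complete}
Let $(\mu,\tau)$ be admissible and $\delta>0$. Suppose that a disc
configuration with boundary congruent to $\square_\ell$ is cut into
planar patches with data $(\xi^i,k_i)$ and $j$ further triangles. Put
$k=\sum k_i$ and $b=\sum|\xi^i|$. Then
\begin{equation}
\label{eq:complete}
\sum_i\log Z(\xi^i,k_i)\leq(\mu+\delta)k-\tau\ell^2+
C_\delta\big(j+b\log(k+j+1)\big).
\end{equation}
Moreover, for all data $(\xi,k)$,
\begin{equation}
\label{eq:trivial}
\log Z(\xi,k)\leq(\mu+\delta)k+C_\delta|\xi|\log(k+1).
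\end{equation}
\end{lem}
\begin{proof}
Let $0<\eta<1/4$ and $\ell'=\lceil(1-\eta)\ell\rceil$. Move the disc so
that its boundary is $\square_\ell$. Attach an annulus with $O(\ell)$
triangles so that the boundary becomes $(1-\eta)^{-1}\square_{\ell'}$.
Since $8\ell\leq b+3j$, the new disc has $k'=k+O(j+b)$ triangles.

Replace each patch by an arbitrary configuration with the same data, and
scale the whole disc by $1-\eta$. There are $O(j+b)$ vertices that are
neither interior to a patch nor on the outer boundary. Move each of them
by at most $\eta/2$. The result is a configuration with data
$(\square_{\ell'},k')$. The patches can be recovered from it if we are
told where their $b$ boundary sides are. They have at most $k$ interior
vertices in total. Hence
$$
\prod_iZ(\xi^i,k_i)\leq(1-\eta)^{-mk}(C/\eta)^{C(j+b)}(3k')^b\,
Z(\square_{\ell'},k').
$$
Apply \eqref{eq:flat}, note that
$|\ell^2-\ell'^2|\leq2\eta\ell^2\leq2\eta(k+j)$, and take $\eta$ small.
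This gives \eqref{eq:complete}.

For a fixed patch, the volume of the allowed interior positions is an
even log-concave function of the boundary positions. So it is enough to
prove \eqref{eq:trivial} when all points of $\xi$ are at the origin. In
that case close all cycles but one by cones, and join the remaining cycle
to $\square_1$ by an annulus. This takes $O(|\xi|)$ triangles, and
\eqref{eq:complete} applies.
\end{proof}

We shall also cut configurations in $M$ into planar patches with at most
$r$ triangles, where $r$ is fixed and $n\to\infty$. Such a patch lies
within $2r\e$ of its first boundary vertex. We read its data $(\xi,k)$ in
normal coordinates at that vertex, with unit of length $(1+o(1))\e$
chosen so that all edges have length at most $1$. The normalized volume
of all the patches in $M$ with the same boundary and $k$ triangles is
then at most $e^{o(1)k}Z(\xi,k)$.

\begin{lem}
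\label{lem:cut}
Let $r\geq2$ and let $\mathcal A$ be a set of configurations. Suppose
that each of them can be cut into planar patches, with at most $r$
triangles each, such that
$$
\sum_i|\xi^i|\leq b,\qquad\sum_i\log Z(\xi^i,k_i)\leq B
$$
for every choice of the order of the cycles and of the marked sides.
\begin{enumerate}
\item If $\mathcal A$ consists of planar configurations with given data
$(\xi,k)$, $k\leq r$, then its volume is at most $\exp(B+Cb\log r)$.
\item If $\mathcal A$ consists of configurations in $M$ and $r$ is fixed,
then $|\mathcal A|\leq\exp(B+Cb\log r+o(n))$.
\end{enumerate}
\end{lem}
\begin{proof}
The \emph{skeleton} of a cut records the lengths of the boundary cycles,
which cycles belong to the same patch, and how the boundary sides were
glued. In case (1) it also records where the original boundary is. In
that case we may assume $b\leq3r$, and there are at most
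$(Cb)^{Cb}\leq\exp(Cb\log r)$ skeletons.

In case (2) this count is too crude, since $b$ will be proportional to
$n$. Root the skeleton at a cut side. Replace each patch by a planar
patch with the same boundary lengths and $O(|\xi^i|)$ triangles. We get a
triangulation of genus $g$ with $O(b)$ triangles and some marked edges,
and it determines the skeleton. So there are at most $C^b$ skeletons.
Recording the original root costs a factor $3n$.

In both cases there are at most $r^b$ choices of the sizes $k_i$. At most
$b$ vertices lie on the boundaries of the patches. They can be ordered so
that each after the first is within graph distance $2r$ of an earlier
one. Their positions therefore have volume at most $(Cr)^{mb}$, with an
extra factor $\mathrm{Vol}(M)\e^{-m}$ in case (2). When all of this is
fixed, the patches contribute at most $\prod Z(\xi^i,k_i)\leq e^B$, with
an extra factor $e^{o(n)}$ in case (2).
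\end{proof}

\subsection{Properties of the entropy function}
\begin{proof}(Of Proposition \ref{prp:entropy}.)

The two bounds stated before \eqref{eq:flat} show that $s$ is bounded
above and equals $-\infty$ on $(\am,\infty)$. Let $\eta>0$ be small. Rows
of equilateral triangles of side $1-\eta$, joined to $\square_\ell$ by
Lemma \ref{lem:annulus}, form a disc with
$(1+o(1))\ell^2/(\am(1-\eta)^2)$ triangles. We can add any even number of
triangles by inserting vertices of degree two, and then move every
interior vertex by up to $\eta/2$. Hence $\KK$ has a point with first
coordinate $a$ for every $a\in[0,\am)$. So $s$ is finite there. It is
continuous there because it is concave and upper semicontinuous.

Fix $z<e^{-s(0)}$, $z>0$, and put $G(\xi)=\sum_kz^kZ(\xi,k)$. Let
$0_\ell$ be the walk with $8\ell$ steps that stays at the origin. By
\eqref{eq:trivial}, applied with $\mu$ close to $s(0)$,
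\begin{equation}
\label{eq:zero}
G(0_\ell)\leq\exp\big(C_z\,\ell\log(\ell+1)\big).
\end{equation}
We are going to compare $G(\square_\ell)$ with $G(0_\ell)$.

Call an interior vertex of degree two a \emph{lens}. Its two triangles
have the same three corners in opposite cyclic orders, and together they
form a bigon. In a disc with $8\ell$ boundary sides no triangle belongs
to two lenses. Delete all lenses of such a disc and collapse their
bigons to edges. This gives a disc $T'$ and, for each edge $e$ of $T'$,
the number $j_e\geq0$ of lenses that lay side by side along $e$. The
construction is a bijection onto the pairs $(T',(j_e))$ in which every
lens of $T'$ has an incident edge with $j_e>0$.

Let $E_0$ be the set of edges of $T'$ that are not incident to a lens of
$T'$. The numbers $j_e$, $e\in E_0$, are unconstrained. A lens along an
edge of length $t$ contributes the factor $z^2V(t)$, where $V(t)$ is the
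volume of the intersection of two unit balls with centres at distance
$t$. Summing over $j_e$ gives each edge of $E_0$ the weight
$$
W(t)=\frac1{1-z^2V(t)},\qquad0\leq t\leq1 .
$$
The series converges because $G(0_\ell)<\infty$. Since
$V'(t)=-\omega_{m-1}(1-t^2/4)^{(m-1)/2}$, we have on $[0,1]$
$$
-(\log W)'\geq-z^2V'\geq2\theta,\qquad
\theta:=\tfrac12z^2\omega_{m-1}(3/4)^{(m-1)/2}.
$$
Thus $W(t)e^{\theta t^2}$ is nonincreasing. So is the weight
$(z^2V(t))^{j_e}$ of an edge outside $E_0$. A nonnegative nonincreasing
function on $[0,1]$ is a mixture of indicators of intervals $[0,r_e]$.
It follows that $G(\xi)$, for walks with $8\ell$ steps, is a positive
mixture, not depending on $\xi$, of integrals
$$
J(\xi)=\int\exp\Big(-\theta\sum_{e\in E_0}|\nabla_ex|^2\Big)
\prod_e\mathbf 1\{|\nabla_ex|\leq r_e\}\,dx .
$$
Here $x$ gives the positions of the vertices of $T'$, its boundary values
are $\xi$, and $\nabla_ex$ is the increment along $e$.

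Let $h$ minimize $\sum_{E_0}|\nabla_eh|^2$ among all maps from the
vertices to $\R^m$ with boundary values $\square_\ell$. Call the minimum
$D$. Writing $x=h+y$ gives $J(\square_\ell)=e^{-\theta D}f(1)$, where
$$
f(t)=\int\exp\Big(-\theta\sum_{e\in E_0}|\nabla_ey|^2\Big)
\prod_e\mathbf 1\{|t\nabla_eh+\nabla_ey|\leq r_e\}\,dy
$$
and $y$ vanishes on the boundary. The function $f$ is even and
log-concave, so $f(1)\leq f(0)=J(0_\ell)$.

To bound $D$, project $h$ to $\R^2$. The signed areas of the triangles
add up to $\ell^2$, and the two triangles of a lens cancel. Every other
triangle has all its sides in $E_0$. Its area is at most the sum of the
squares of its sides divided by $4\sqrt3$. Each edge is used at most
twice, so $D\geq2\sqrt3\,\ell^2$. Therefore
$$
z^kZ(\square_\ell,k)\leq G(\square_\ell)\leq
e^{-2\sqrt3\,\theta\ell^2}G(0_\ell).
$$
By \eqref{eq:zero} and $\ell^2\leq k$, the pair $(-\log z,2\sqrt3\theta)$
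is admissible. Letting $z\uparrow e^{-s(0)}$ gives
$s(a)\leq s(0)-\kappa a$. Concavity then gives the stated inequality.
\end{proof}

\subsection{Reassembling a surface into squares}
\begin{proof}(Of Lemma \ref{lem:squares}.)

In this proof $C$ depends only on $m$. We first treat discs, with
$r^{3/5}$ in place of $r^{2/3}$. If the statement failed, there would be
a sequence of counterexamples with $r\to\infty$. So take any sequence of
disc configurations with $r\to\infty$, and any $\gamma\in(0,1/10)$. It
suffices to decompose the late terms of a subsequence with $O(\sqrt r)$
cuts and with $C\gamma$ in place of $\gamma$. The constants in $O(\cdot)$
may depend on the sequence and on $\gamma$. We omit the index of the
sequence.

\emph{Step 1: a conformal limit.}
Put $b=|\xi|$, and translate so that $\xi$ starts at the origin. Attach
to the boundary of the patch a flat cylinder of circumference $b$ and
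height $b$. This gives a disc $S$ of area at most $r$. Let $u:S\to\R^m$
be affine on the triangles and constant along the vertical lines of the
cylinder. Let $\Phi$ be the conformal homeomorphism from $S$ to the
closed unit disc that takes three equally spaced points of $\partial S$
to the cube roots of unity. Put
$$
U=r^{-1/2}\,u\circ\Phi^{-1}.
$$
The map $u$ is $C$-Lipschitz and the Dirichlet integral is conformally
invariant, so $\|U\|_{W^{1,2}}\leq C$. Along a subsequence, $U\to
U_\infty$ weakly in $W^{1,2}$ and strongly in $L^2$. We may also assume
that the curves $r^{-1/2}\xi$, with equal time for each step, converge
uniformly to a curve $\zeta$ of length at most $1$.

Let $(\sigma,y)$ be the coordinates of the cylinder, with $y=b$ on
$\partial S$. Define $\chi=(y/b)e^{2\pi i\sigma/b}$ on the cylinder and
$\chi=0$ on the patch. Then $\chi\circ\Phi^{-1}$ has Dirichlet integral
at most $C$. With a suitable origin for $\sigma$, its boundary values are
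a homeomorphism of the circle that fixes the cube roots of unity. By the
Courant--Lebesgue lemma \cite{struwe} these homeomorphisms are
equicontinuous. Hence the trace of $U_\infty$ is a continuous monotone
reparametrization of $\zeta$.

Let $H$ be the harmonic extension of this trace. In $W^{1,2}$, and hence
in area, $U_\infty$ is a limit of maps $H+\psi$ with $\psi$ smooth and
compactly supported. On circles of radius close to $1$ such a map equals
$H$. These curves are uniformly close to the trace and, by the Poisson
formula, have length at most $1$. Therefore \eqref{eq:fillcont} gives
\begin{equation}
\label{eq:enough}
\Area(U_\infty)\geq\Fill(\zeta)=\lim\Fill(\xi)/r .
\end{equation}

\emph{Step 2: the dual graph is short.}
Draw the dual graph in $S$ as follows. Choose a point in the middle third
of each edge, and join it to the barycentres of the adjacent triangles.
At a boundary edge, continue vertically across the cylinder to
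$\partial S$. The faces of this graph correspond to the vertices of the
patch. On the face of a vertex, $u$ is within $1$ of the position of that
vertex.

The segments inside the triangles stay at distance at least $1/3$ from
the vertices, and $|\Phi'|$ is subharmonic away from the vertices. So the
length of the image of such a segment is at most $C$ times the integral
of $|\Phi'|$ over the adjacent triangles or unit squares of the cylinder.
By averaging, the points on the boundary edges can be chosen so that the
images of the vertical segments have total length at most
$3\int_S|\Phi'|$. Since $\int_S|\Phi'|^2=\pi$, the image of the dual
graph has length at most
\begin{equation}
\label{eq:dual}
C\int_S|\Phi'|\leq C\sqrt r .
\end{equation}
From now on we view the dual graph in the unit disc.

\emph{Step 3: flat curves that cross few edges.}
At almost every point $p$, the blow-ups of $U_\infty$ converge in
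$W^{1,2}$ to its first order Taylor polynomial $L_p$ \cite{eg}. Suppose
that $L_p$ has rank two. For $\lambda>0$ choose a parallelogram $\Pi$
centred at $p$, of a shape depending only on $p$, which $L_p$ maps onto a
square of side $\lambda$. Write its inradius as $\iota_p\lambda$, and put
$w_p=\gamma^2\min(\iota_p,1)$. Let $t\Pi$ denote its dilation about $p$.
The one-dimensional Sobolev inequality gives
\begin{equation}
\label{eq:trace}
\int_{1/2}^1\sup_{\partial(t\Pi)}|f|^2\,dt\leq
C_\Pi\|f\|_{L^2(\Pi)}\|f\|_{W^{1,2}(\Pi)} .
\end{equation}
Apply this to the blow-ups. For all small $\lambda$ we obtain
$$
\big|\Area(U_\infty|_\Pi)-\lambda^2\big|\leq\gamma\lambda^2,\qquad
\int_{1/2}^1\sup_{\partial(t\Pi)}|U_\infty-L_p|^2\,dt\leq
\frac{\gamma(w_p\lambda)^2}{20}.
$$
By Vitali's covering theorem, finitely many disjoint parallelograms
$\Pi_i$ of this kind, inside the open disc, carry all but $\gamma$ of the
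area of $U_\infty$. Denote their parameters by
$L_i,\lambda_i,\iota_i,w_i$. Then
\begin{equation}
\label{eq:sum}
\Area(U_\infty)-C\gamma\leq\sum_i\lambda_i^2\leq C .
\end{equation}

Apply \eqref{eq:trace} to $U-U_\infty$, which is bounded in $W^{1,2}$ and
tends to zero in $L^2$. For late terms of the sequence, it follows that
\begin{equation}
\label{eq:close}
\sup_{\partial(t\Pi_i)}|U-L_i|\leq w_i\lambda_i
\end{equation}
for all $t\in[1-\gamma,1]$ outside a set of measure $\gamma/4$. Let
$\Lambda_i$ be the length of the dual graph inside $\Pi_i$. By the coarea
formula, for all $t\in[1-\gamma,1]$ outside a set of measure $\gamma/2$,
the curve $\partial(t\Pi_i)$ avoids the dual vertices and crosses the
dual edges transversally in
\begin{equation}
\label{eq:cross}
b_i\leq\frac{2\Lambda_i}{\gamma\iota_i\lambda_i}
\end{equation}
points. Choose $t_i$ with both properties.

\emph{Step 4: reassembly.}
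Cut the patch along every edge whose dual edge meets one of the curves
$\partial(t_i\Pi_i)$. By \eqref{eq:dual} and \eqref{eq:cross} there are
$O(\sqrt r)$ such edges. The faces met by $\partial(t_i\Pi_i)$ define a
closed walk in $\R^m$ with $b_i$ steps. Put
$\ell_i=\lceil t_i\lambda_i\sqrt r\,\rceil$. By \eqref{eq:close}, the
walk is at Fr\'echet distance at most $w_i\lambda_i\sqrt r+C$ from a
congruent copy of $\square_{\ell_i}$. Join the two by an annulus. By
Lemma \ref{lem:annulus} and \eqref{eq:dual}, \eqref{eq:sum},
\eqref{eq:cross}, the total number of new triangles is at most
$$
C\sum_i(w_i\lambda_i\sqrt r+1)(b_i+\ell_i)\leq
C\gamma\sqrt r\sum_i\Lambda_i+C\gamma^2r+O(\sqrt r)\leq C\gamma r .
$$

The part of the dual graph inside $t_i\Pi_i$ consists of the dual graphs
of some of the patches created by the cut, and of arcs without vertices.
Each of its components reaches $\partial(t_i\Pi_i)$. Surround it by the
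dual graph of the annulus. We obtain a connected trivalent graph in a
disc, with legs on the boundary, that is, the dual of a triangulated
disc. The vertices of this disc have well defined positions, because each
complementary region inside $t_i\Pi_i$ lies in a single face of the
original dual graph. Different $i$ use different patches. By
\eqref{eq:enough} and \eqref{eq:sum},
$\sum\ell_i^2\geq\Fill(\xi)-C\gamma r$ for late terms. This proves the
lemma for discs.

\emph{Step 5: several boundary cycles.}
Now consider any planar configuration, and let $\beta>0$ be small. Call a
boundary cycle \emph{long} if it has at least $\beta\sqrt r$ steps. There
are at most $1/\beta$ long cycles. Close the other cycles by discs. By
Lemma \ref{lem:annulus} this takes at most $C\beta r$ new triangles.
Surfaces in $\R^m$ can be joined by tubes of zero area, so $\Fill(\xi)$
is at most $C\beta r$ plus the filling area of the list of long cycles.
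If there is no long cycle, we take $p=0$.

Otherwise, assign to each triangle its \emph{level}, the least graph
distance from one of its vertices to a long cycle. The levels of adjacent
triangles differ by at most $1$. Hence there is an integer
$0\leq h\leq\sqrt r/\beta$ such that at most $C\beta\sqrt r$ edges
separate level $h$ from level $h+1$. Cut along them and keep the
triangles of level at most $h$. The cut edges do not touch the long
cycles. Close the new boundary cycles with at most $C\beta^2r$ new
triangles.

Each kept triangle is joined to a long cycle by a path of at most $h$
edges within the kept part. So every component contains a long cycle.
Moreover, however the long cycles of a component are divided into two
nonempty groups, the groups are joined by a path of at most $2h+2$ edges.
The long cycles of a component can therefore be connected by a forest
with at most $C\beta^{-2}\sqrt r$ edges, which becomes a tree when each
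long cycle is contracted to a point. Cutting along this forest turns the
component into a disc.

We obtain at most $1/\beta$ discs. Each has at most $Cr$ triangles and
between $\beta\sqrt r$ and $C\beta^{-2}\sqrt r$ boundary steps. Fillings
of their boundaries can be glued back along the forests and joined by
tubes. So their filling areas add up to at least $\Fill(\xi)-C\beta r$.
Apply the result for discs to each of them, with $\beta^6$ in place of
$\gamma$. In total we have added at most $C\beta r$ triangles, lost at
most $C\beta r$ of area, and cut $O(r^{3/5})$ edges. Taking
$\beta=\gamma/C$ finishes the proof.
\end{proof}

\begin{proof}(Of Proposition \ref{prp:arealaw}.)

Put $r=k+|\xi|^2$. We may assume that $Z(\xi,k)>0$. For bounded $r$ the
claim follows from \eqref{eq:trivial} and $\Fill(\xi)\leq k$. For large
$r$, cut each configuration as in Lemma \ref{lem:squares}. The patches
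have total boundary length at most $3r^{2/3}$. Apply \eqref{eq:complete}
to each reassembled disc and \eqref{eq:trivial} to each unused patch,
both with $\delta/2$. This gives
$$
\sum_i\log Z(\xi^i,k_i)\leq\big(\mu+\tfrac\delta2\big)k-\tau\Fill(\xi)
+(\tau+C_\delta)\gamma r+C_\delta r^{2/3}\log r .
$$
Choose $\gamma$ with $(\tau+C_\delta)\gamma\leq\delta/4$, and apply Lemma
\ref{lem:cut}(1).
\end{proof}

\subsection{The two volume estimates}
\begin{proof}(Of Proposition \ref{prp:upper}.)

Fix an admissible pair $(\mu,\tau)$ with $\tau\geq0$, a number
$\delta>0$, and a large $r$. Apply the separator theorem to the dual
graph of $T$, and cut along all sides of the removed triangles. This
gives patches with at most $r$ triangles each. At most $g$ of them have
positive genus, and we cut these into single triangles. For large $n$ we
obtain planar patches $P_i$ with data $(\xi^i,k_i)$ such that
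$$
b:=\sum_i|\xi^i|\leq C_0n/\sqrt r,
$$
where $C_0$ depends only on $g$.

We now construct a tightening. Choose a Lipschitz map $P_i\to\R^m$ with
boundary $\xi^i$ and area at most $\Fill(\xi^i)+1$. By projecting, we may
assume that its image lies in the ball of radius $2r$ about the origin.
Transfer it to $M$ by the chart of $P_i$. Along each boundary side insert
a bigon of area $O(\e^2)$, so that the map agrees with $u$ on that side.
These maps fit together into a Lipschitz surface $v$ with
$$
\Area(v)\leq(1+o(1))\,\e^2\sum_i\Fill(\xi^i)+C\e^2b .
$$
In particular $\Area(v)\leq C$, and also $\Area(u)\leq C$. Both $u(P_i)$
and $v(P_i)$ lie in one ball of radius $3r\e$. Taking the cone over the
cycle $\cur{u|_{P_i}}-\cur{v|_{P_i}}$ for each $i$ gives
$\F(\cur u-\cur v)\leq Cr\e$. Thus $v$ is a $K$-tightening for
$K\geq Cr$. If $A_K(u)\geq A$, then
\begin{equation}
\label{eq:fillsum}
\sum_i\Fill(\xi^i)\geq n\big(A/R^2-Cr^{-1/2}-o(1)\big).
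\end{equation}

The patches with $|\xi^i|>\sqrt{r/\delta}$ contain at most
$C_0\sqrt\delta\,n$ triangles in total. For them we use
\eqref{eq:trivial} and $\Fill(\xi^i)\leq k_i$. For the other patches we
use Proposition \ref{prp:arealaw}; they satisfy
$\delta\sum|\xi^i|^2\leq C_0\sqrt\delta\,n$. There are at most $b$
patches, so
$$
\sum_i\log Z(\xi^i,k_i)\leq(\mu+\delta)n-\tau\sum_i\Fill(\xi^i)
+(1+\tau)C_0\sqrt\delta\,n+C_\delta\,b\log r .
$$
By \eqref{eq:fillsum} and Lemma \ref{lem:cut}(2), for $K\geq Cr$,
$$
\limsup_{n\to\infty}\frac1n\log\big|\{A_K(u)\geq A\}\big|\leq
\mu-\frac{\tau A}{R^2}+\delta+C\sqrt\delta+C_\delta\frac{\log r}{\sqrt r}.
$$
The left side is nonincreasing in $K$. Let $r\to\infty$, then
$\delta\to0$, and take the infimum over $(\mu,\tau)$.
\end{proof}

\begin{proof}(Of Proposition \ref{prp:lower}.)

By mollification, a small perturbation and the continuity of $s$, we may
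assume that $v:\Sigma\to M$ is smooth and that $a=\Area(v)/R^2$ is
positive. Let $\delta>0$ be small, and put $\eta=\delta^2$ and
$a'=(1+\delta)a<\am$. The constants in $O(\delta)$ and $O(\eta)$ may
depend on $a$.

The point $(a',s(a'))$ lies in the closed convex hull of the points on or
below $\KK$. Hence there are finitely many \emph{tile types}
$(\ell_i,k_i)$, with $\ell_i\leq\eta k_i$, and weights $p_i>0$ with sum
$1$, such that
\begin{equation}
\label{eq:types}
\Big|\sum_ip_i\frac{\ell_i^2}{k_i}-a'\Big|\leq\eta,\qquad
\sum_i\frac{p_i}{k_i}\log Z(\square_{\ell_i},k_i)\geq s(a')-\eta .
\end{equation}

Near a point where $dv$ has rank two, there is a $(1+\eta)$-bi-Lipschitz
chart of $M$ in which $v$ is an orientation preserving diffeomorphism
onto an open part of $\R^2\subset\R^m$. So we can find finitely many
disjoint closed discs $D_j\subset\Sigma$, each mapped by $v$ onto a
square $Q_j$ in such a chart, whose complement $\Sigma'$ carries area at
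most $\eta$. We build a \emph{frame} in four stages.

First, put $t=(1-\eta)\e/(1+\eta)$. Up to a margin of width $O(\e)$,
divide each $Q_j$ into a square grid of blocks of side $t\prod_i\ell_i$.
Divide each block into copies of $t\square_{\ell_i}$ for one type $i$.
These copies are the \emph{tiles}, and a tile of type $i$ will receive
$k_i$ triangles. Distribute the types so that the fraction of tile
triangles belonging to type $i$ tends to $p_i$. By \eqref{eq:types}, the
number of tile triangles is
$$
N=\frac{(a+O(\eta))n}{a'+O(\eta)}=(1-\delta+O(\eta))n .
$$

Second, give $\Sigma'$ the pull-back metric plus a small multiple of a
fixed metric. Then $v$ is $1$-Lipschitz on $\Sigma'$, and we may assume
that $\Sigma'$ has area at most $2\eta$. Triangulate $\Sigma'$ with mesh
at most $\e/4$, using $O(\eta)n$ triangles and $O(\sqrt n)$ boundary
edges. To do this, approximate $\Sigma'$ by a polyhedral surface, cut
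each face by a square grid, and cone off the cells. Place the vertices by
means of $v$.

Third, join the boundary of each tiled square to the corresponding
boundary cycle of $\Sigma'$ by Lemma \ref{lem:annulus}, applied in the
chart with unit of length $t$. This takes $O(\sqrt n)$ triangles.

Fourth, insert $O(\delta)n$ vertices of degree two along one edge of
$\Sigma'$, placed at an endpoint of that edge, so that the total number
of triangles is exactly $n$. The parity is correct because every closed
triangulation has an even number of triangles. Choose a root in
$\Sigma'$.

Now fill each tile of type $i$ with an arbitrary configuration with data
$(\square_{\ell_i},k_i)$, scaled by $t$ and transferred by the chart. It
stays in the chart for large $n$, since its diameter is $O(\e)$. All
edges have length at most $(1-\eta)\e$. So we may move each of the
$O(\delta)n$ vertices of the frame by up to $\eta\e/2$. Every resulting
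surface satisfies $\rho(u,v)=O(\e)$, with a constant that does not depend
on $n$.

The boundaries of the tiles consist of at most $8\eta n$ edges. The frame
is a fixed rooted map, so the fillings can be recovered from the
triangulation and this set of edges. The number of such sets is at most
$\exp(O(\eta\log\frac1\eta)n)$. Scaling and the charts change the
normalized volume by a factor $e^{O(\eta)n}$, and each vertex of the
frame contributes at least $c\eta^m$. By \eqref{eq:types},
$$
\liminf_{n\to\infty}\frac1n\log\big|\{\rho(u,v)<\delta_0\}\big|\geq
s(a')-O\big(\delta\log\tfrac1\delta\big).
$$
Let $\delta\to0$.
\end{proof}

\subsection{The main results}
\begin{proof}(Of Theorems \ref{thm:main} and \ref{thm:ldp}.)

Surfaces sufficiently close to an element of $\homt(M)$ belong to
$\homt(M)$. Apply Proposition \ref{prp:lower} to surfaces of area close
to $A^*$. This gives $\liminf\frac1n\log|G_n|\geq s(A^*/R^2)$. For every
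$K$ we have $A_K\geq A^*$ on $G_n$ when $n$ is large, so Proposition
\ref{prp:upper} gives the matching upper bound.

Propositions \ref{prp:upper} and \ref{prp:entropy} now yield
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\log
\nu_n\big(A_K(u)\geq A^*+\delta\big)\leq-I(A^*+\delta)\leq
-\frac{\kappa\delta}{R^2},
$$
which proves Theorem \ref{thm:main}.

The lower bound for $\nu_n(u\in\Gamma)$ follows from Proposition
\ref{prp:lower} and the continuity of $s$. For the upper bound we may
assume $\bar A(\Gamma)>0$. Fix $A<\bar A(\Gamma)$ and $K$. For large $n$,
every configuration with $u\in\Gamma$ has $A_K(u)\geq A$. Apply
Proposition \ref{prp:upper}, let $A\uparrow\bar A(\Gamma)$, and use the
upper semicontinuity of $s$.
\end{proof}

\begin{proof}(Of Corollary \ref{cor:limit}.)

By compactness there is a $\delta'>0$ such that every $v\in\homt(M)$ of
area less than $A^*+\delta'$ has $\cur v$ within $\delta/2$ of $\MM$. The
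first claim therefore follows from Theorem \ref{thm:main}.

Part (1) is the classical existence argument. Take a minimizing sequence
$v_j$, which we may assume smooth. Give $\Sigma$ the conformal structure
of the pull-back metric plus a small multiple of a fixed metric, so that
the energies $\frac12\int|dv_j|^2$ tend to $A^*$. By \cite{sy},
injectivity on $\pi_1$ and the energy bound keep these structures in a
compact part of moduli space. Moreover, after reparametrization and
passage to a subsequence, the structures converge and $v_j$ converges
weakly in $W^{1,2}$ to a map $v$ with the same action on $\pi_1$.

Smooth maps are dense in $W^{1,2}(\Sigma,M)$ \cite{scu}, and this action
determines the homotopy class because $\pi_2(M)=0$. Hence
$$
A^*\leq\Area(v)\leq\tfrac12\textstyle\int|dv|^2\leq A^* .
$$
So the convergence is strong, and $\cur{v_j}\to\cur v$. The map $v$ is
weakly conformal and minimizes energy among maps with its action on
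$\pi_1$. It is therefore a branched minimal immersion \cite{sy}.

In part (2), Wirtinger's inequality shows that $A^*$ is the integral of
the K\"ahler form over the class. An element of $\MM$ is an integral
cycle with the same integral and with mass at most $A^*$. Thus it is
calibrated by the K\"ahler form. Such a cycle is an effective holomorphic
cycle by King's theorem \cite{king}.
\end{proof}

\begin{proof}(Of Theorem \ref{thm:plateau}.)

We repeat the proofs above with $M=\R^m$, $\e=n^{-1/2}$ and $\Sigma$ a
disc. In Lemma \ref{lem:cut}(2) the skeletons are now planar maps, and
the fixed boundary replaces the compactness of $M$. In Proposition
\ref{prp:upper} the boundary adds only $O(\sqrt n)$ to $b$. The
tightening constructed there keeps the boundary fixed, so its area is at
least $\Fill(\xi_n)/n$. This tends to $\Fill(\zeta)$ by
\eqref{eq:fillcont}.

For the lower bound, start from a Lipschitz disc with boundary $\zeta$
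and area close to $\Fill(\zeta)$. Mollify it so that its area and its
boundary change by at most $\eta$; the length of the boundary stays
bounded as $\eta\to0$. The triangulation of $\Sigma'$ in the proof of
Proposition \ref{prp:lower} then has at most $C\sqrt n$ edges on
$\partial\Sigma$, with $C$ independent of $\eta$. Lemma
\ref{lem:annulus} joins them to $\xi_n$ with $O(\eta)n$ triangles, which
we add to the frame before the fourth stage. The vertices of $\xi_n$ are
not moved. The rest of the argument is unchanged.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Uniform measure selects surfaces of least area, just as it selects
shortest loops, provided that the triangulation is random along with the
vertices. The genus, the homotopy class and the geometry of the target
enter the large deviations only through area.

Several questions remain. Theorem \ref{thm:ldp} assigns no cost to
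tentacles of zero area, so it does not give convergence in the Hausdorff
distance. We expect that this holds when the minimizer is unique, but it
would need estimates at a finer scale than $e^{o(n)}$. We have used
multiple edges in the proof that $\kappa>0$, so simplicial triangulations
would need a different argument at that point. We also have not treated
edge bounds much larger than $n^{-1/2}$.

Finally, there is the algorithmic question. The natural Markov chain for
$\nu_n$ moves vertices and flips edges, and it never evaluates an area. A
bound on its mixing time would turn Theorem \ref{thm:main} into a method
for approximating least area surfaces.

\end{document}
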